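# MUVERA is optimal, even for ranking

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-vector retrieval represents queries and documents by sets of at most $m$ unit vectors and scores them by Chamfer similarity. MUVERA approximates these scores within $\varepsilon$ by single vectors of dimension $m^{O(1/\varepsilon^2)}$. We prove a matching lower bound $m^{\Omega(1/\varepsilon^2)}$, for all small $\varepsilon$ and all $m$ above a threshold slightly larger than quasi-polynomial in $1/\varepsilon$.

The bound holds even if the single vectors only have to **rank** correctly documents whose Chamfer scores differ by at least $\varepsilon$. The best previous bounds were $m^{\Omega_\delta(1/\varepsilon^{2-\delta})}$ for scores and $2^{\Omega(1/\sqrt\varepsilon)}$ for ranking. Our instances have token dimension $d=O(\varepsilon^{-2}\log m)$, so the lower bound is also $2^{\Omega(d)}$.

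## 1. Introduction

A *cloud* is a finite nonempty set of unit vectors. The Chamfer similarity of a query cloud $Q$ and a document cloud $Y$ is
$$\operatorname{Ch}(Q,Y)=\frac1{|Q|}\sum_{x\in Q}\max_{y\in Y}\langle x,y\rangle .$$
An *encoder of dimension $D$* is a pair of arbitrary maps $f,g$ from clouds to $\mathbb R^D$. The maps may depend on the whole dataset, and their norms and precision are unrestricted.

Call $(Q,Y^+,Y^-)$ an *$\varepsilon$-triple* if $\operatorname{Ch}(Q,Y^+)\ge \operatorname{Ch}(Q,Y^-)+\varepsilon$. The encoder *misranks* it if
$$\langle f(Q),g(Y^+)\rangle\le\langle f(Q),g(Y^-)\rangle .$$
Misranking no $\varepsilon$-triple is the guarantee that retrieval needs. It says that in every sub-corpus, every top-scoring document is less than $\varepsilon$ from optimal. It is much weaker than approximating the scores.

### Previous results

| Source | Requirement | Dimension |
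|---|---|---|
| Dhulipala et al. (MUVERA) [1] | scores, hence ranking | $m^{O(1/\varepsilon^2)}$ suffices, up to logarithmic factors |
| Jayaram [2] | scores | $(\varepsilon^2m)^{\Omega(1/\varepsilon)}$ is needed |
| Jayaram, Lin, Mirrokni, Woodruff [3] | scores | $m^{\Omega_\delta(1/\varepsilon^{2-\delta})}$ is needed, for $m\ge\varepsilon^{-O_\delta(1)}$ |
| Agarwal, Agrawal, Basu, Garg, Shiragur [4] | ranking | $2^{\Omega(1/\sqrt\varepsilon)}$ is needed, for $m=\Theta(\varepsilon^{-3/2})$ |

Jayaram [2] asked for the correct dependence on $\varepsilon$. There were also reasons to expect ranking to be cheaper than scoring. The hard instance of [2] can be ranked in dimension $O(m)$ [4], and queries with one vector can always be ranked in dimension $m^{O(\log(1/\varepsilon)/\varepsilon)}$ [2].

A recent theorem of Bun and Juvekar [5] can be read as a ranking separation for two-vector documents, but at exponentially small margin.

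### New results

Logarithms are base two.

**Theorem 1.** There are absolute constants $c,C,\varepsilon_0>0$ with the following property. Let
$$0<\varepsilon\le\varepsilon_0,\qquad \log m\ge 2^{C(\log\log(1/\varepsilon))^2}.$$
There is a distribution on $\varepsilon$-triples of clouds of size at most $m$ such that every encoder of dimension
$$D\le m^{c/\varepsilon^2}$$
misranks a random triple with probability at least $\kappa_\varepsilon/D$, where $\kappa_\varepsilon>0$ does not depend on $m$. The clouds lie in dimension $O(\varepsilon^{-2}\log m)$, and there are at most $2^{O(\varepsilon^{-4}\log^2m)}$ of them.

By averaging, the theorem also covers randomized encoders. When $m$ is only polynomial in $1/\varepsilon$, we extend the bound of [3] from scores to ranking.

**Theorem 2.** For every $\delta\in(0,1)$ there are $A_\delta,\varepsilon_\delta>0$ such that, for $\varepsilon\le\varepsilon_\delta$ and $m\ge\varepsilon^{-A_\delta}$, the conclusion of Theorem 1 holds for all $D\le m^{1/\varepsilon^{2-\delta}}$.

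**Corollary 3.** Let $\varepsilon,m$ be as in Theorem 1.

1. **Scores.** Approximating all Chamfer scores of a finite dataset within $\varepsilon/3$ can require dimension greater than $m^{c/\varepsilon^2}$, even when every query is a single vector.
2. **Reranking.** For every $k$ there is a finite dataset on which every encoder of dimension at most $m^{c/\varepsilon^2}$ fails as follows. For some query and some sub-corpus of $k+1$ distinct documents, one document beats all the others by $\varepsilon/2$ in Chamfer similarity, yet has the lowest encoded score (possibly tied).
3. **Fewer vectors.** Suppose the clouds of Theorem 1 are replaced by clouds of size at most $m'$, where $m'\ge2$, in any dimension. If all the triples become $\varepsilon'$-triples, with $\varepsilon'\in(0,1)$, then $(\log m')/\varepsilon'^2=\Omega((\log m)/\varepsilon^2)$.

Thus the worst-case dimension is $m^{\Theta(1/\varepsilon^2)}$ for both scoring and ranking, on datasets of size at most $2^{\operatorname{poly}(m)}$. Part 1 answers the question of [2] in this range of $m$. Queries with several vectors are essential in Theorem 1: we show in Section 7 that one-vector queries can be ranked in dimension $m^{O(1/\varepsilon)}$.

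### Ideas and credit

The proof in [3] realizes a width-$w$ DNF on $n$ variables as a maximum inner product. Approximate degree $t$ gives dimension $m^{\Omega(t/w)}$. The score gap comes from one violated literal and equals $1/\sqrt{nw}$, so large width is costly.

We make the gap come from a *constant fraction* of the literals. It is then of order $\sqrt{w/n}$. If $t=\Omega(n)$, the exponent is $\Omega(n/w)=\Omega(1/\varepsilon^2)$, whatever the width.

Sections 4 and 5 construct such objects. Section 4 is a robust version of the recursive degree amplification of Bun–Thaler [10] and Sherstov [11], using moment matching as in [15]. Section 5 reaches $t=\Omega(n)$ by secret sharing [13] and expander-style redistribution [14]. The secret-sharing view of approximate degree, including the use of large alphabets, is due to Bogdanov, Ishai, Viola and Williamson [12].

To pass to ranking, we use the average over query vectors as a gapped majority. Bouland et al. [9] showed that gapped majority turns hardness of approximation into hardness of sign representation. Section 3 gives a direct version that loses only a constant factor in the exponent. It follows the general route of [5, 7, 8]: Forster's theorem, averaging, and polynomial interpolation.

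## 2. Preliminaries

Let $\Sigma$ be an alphabet of size $q$. A *term of width $w$* is a pair $(J,a)$ with $J\subseteq[n]$, $|J|=w$ and $a\in\Sigma^J$. A nonempty family $\mathcal T$ of such terms defines a score on $\Sigma^n$:
$$F(z)=\max_{(J,a)\in\mathcal T}\frac{|\{j\in J:z_j=a_j\}|}{w}\in[0,1].$$

**Definition.** An *$(n,q,t,w,\beta)$-scheme* is such a family together with distributions $\mu_0,\mu_1$ on $\Sigma^n$ satisfying:

- **Secrecy:** $\mu_0$ and $\mu_1$ have the same marginal on every set of at most $t$ coordinates.
- **Gap:** $\mathbb E_{\mu_1}F-\mathbb E_{\mu_0}F\ge\beta$.

A positive gap forces $t<n$.

When $\Sigma$ is an abelian group, the *weight* $|\chi|$ of a character of $\Sigma^n$ is the number of coordinates on which it is nontrivial. Secrecy is equivalent to $\mathbb E_{\mu_0}\chi=\mathbb E_{\mu_1}\chi$ for all $|\chi|\le t$. There are at most $(nq)^t$ such characters.

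We use the following form of the Chernoff bound. A sum of independent $[0,H]$-valued variables with total mean at most $L/6$ exceeds $L$ with probability at most $2^{-L/H}$.

Apart from standard concentration bounds, the lower bound uses one external result.

**Forster's theorem [6].** Suppose $b_1,\dots,b_M\in\mathbb R^D$, $M\ge D$, and every $D$ of them are linearly independent. Then there is an invertible matrix $S$ such that the unit vectors $\hat b_i=Sb_i/\|Sb_i\|$ satisfy $\frac1M\sum_i\hat b_i\hat b_i^{\top}=I/D$.

## 3. From schemes to ranking lower bounds

**Theorem 4.** There is an absolute constant $C_0$ with the following property. Suppose there is an $(n,q,t,w,1/4)$-scheme with $t\ge1$, and
$$5\le n/w\le(400\varepsilon)^{-2},\qquad m\ge(2nq)^{C_0w}.$$
Then there is a distribution on $\varepsilon$-triples, with the size and dimension bounds of Theorem 1, on which every encoder of dimension $D\le m^{t/(48w)}$ misranks with probability at least $1330^{-t}/D$.

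### 3.1 The clouds

Add unused symbols so that $\Sigma$ is an $\mathbb F_2$-vector space. This at most doubles $q$. Let $U$ be the largest power of two with $U^{3w}\le m$, and set
$$T=288\,t\log U,\qquad \rho=U^{-t/4}.$$
For large enough $C_0$,
$$U\ge532^8,\qquad 2nTq\le U^{1/4},\qquad D\le m^{t/(48w)}\le U^{t/8}. \tag{1}$$

Fix an $\mathbb F_2$-linear surjection $\pi:\mathbb F_U\to\Sigma$. Let $\mathcal H$ be the family of maps $u\mapsto\pi(\alpha u+\alpha')$, indexed by $(\alpha,\alpha')\in\mathbb F_U^2$. The values of a random member of $\mathcal H$ are uniform and pairwise independent.

Queries are indexed by $v\in\mathbb F_U^{T\times n}$ and documents by $h\in\mathcal H^{T\times n}$. A pair $(v,h)$ determines an array $z=h(v)\in\Sigma^{T\times n}$, where $z_{ij}=h_{ij}(v_{ij})$. Write $z_i$ for its $i$th row and put
$$\bar F(z)=\frac1T\sum_{i=1}^TF(z_i).$$

Choose unit vectors $c(u)\in\mathbb R^{d_0}$, for $u\in\mathbb F_U\cup\{\bot\}$, whose pairwise inner products have absolute value at most $1/96$. Random sign vectors achieve this with $d_0=O(\log U)$. Let $c_1,\dots,c_T$ be $T$ distinct vectors among them. We work in $\mathbb R^{d_0}\oplus(\mathbb R^{d_0})^n\oplus\mathbb R$.

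The query $Q_v$ consists of the $T$ unit vectors
$$x_i=\Big(\tfrac{\sqrt3}2c_i,\ \tfrac1{2\sqrt n}\big(c(v_{ij})\big)_{j\in[n]},\ 0\Big).$$
The document $Y_h$ consists of all unit vectors
$$\Big(\tfrac{\sqrt3}2c_i,\ \tfrac1{2\sqrt w}\big(c(u_j)\big)_{j\in J},\ 0\Big),$$
with zeros in the blocks outside $J$. Here $i\in[T]$, $(J,a)\in\mathcal T$, and each $u_j$ either equals $\bot$ or satisfies $h_{ij}(u_j)=a_j$.

Every cloud has at most $Tn^w(U+1)^w\le U^{3w}\le m$ vectors. The dimension is $O(n\log U)=O(\varepsilon^{-2}\log m)$. The logarithm of the number of clouds is $O(nT\log U)=O(\varepsilon^{-4}\log^2m)$.

We now compute the score. A document vector with tag $c_i$ has inner product at least $1/2$ with $x_i$. One with another tag has inner product less than $1/2$. So only tag $c_i$ matters for $x_i$.

For a fixed term, each $u_j$ can be optimized separately. The best value of $\langle c(v_{ij}),c(u_j)\rangle$ is $1$ if $z_{ij}=a_j$, and lies in $[-1/96,1/96]$ otherwise. With $\gamma=\frac14\sqrt{w/n}$, this gives
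$$\Big|\operatorname{Ch}(Q_v,Y_h)-\tfrac34-\gamma\bar F(h(v))\Big|\le\frac\gamma{96}. \tag{2}$$

### 3.2 The triples

Let $\mu_*$ be uniform on $\Sigma^n$. Let $F_0,F_1,F_*$ be the means of $F$ under $\mu_0,\mu_1,\mu_*$. Choose $\theta\in\{F_0+\frac1{12},F_0+\frac16\}$ with $|\theta-F_*|\ge\frac1{24}$. Then
$$F_0+\tfrac1{12}\le\theta\le F_1-\tfrac1{12}.$$

Add a reference document
$$Y_*=\big\{(\sigma c_i,\,0,\,\sqrt{1-\sigma^2}):i\in[T]\big\},\qquad \sigma=\tfrac2{\sqrt3}\big(\tfrac34+\gamma\theta\big).$$
We have $\sigma\le1$ because $n\ge5w$. Every query has score exactly $\frac34+\gamma\theta$ against $Y_*$.

For $b\in\{0,1\}$ and $s\in[0,1]$, define a distribution $P_{b,s}$ on pairs $(v,h)$ in two steps:

1. Draw the rows of $z$ independently from $(1-s)\mu_*+s\mu_b$.
2. Draw $(v,h)$ uniformly subject to $h(v)=z$.

At $s=0$ this is the uniform distribution on pairs, which we call $P_*$.

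Put $s_l=1-l/(24t)$ for $0\le l\le t$. We use $2t+3$ distributions, each with a designated sign:

- $P_{1,s_l}$ has sign $+$;
- $P_{0,s_l}$ has sign $-$;
- $P_*$ has the sign of $F_*-\theta$.

Under each of them, the mean of $\bar F-\theta$ has the designated sign and magnitude at least $1/24$. Call a sample *good* if $\bar F-\theta$ has that sign and magnitude at least $1/48$. By Hoeffding's inequality, a sample fails to be good with probability at most $e^{-T/1152}\le\rho$.

To draw a triple, choose one of the $2t+3$ distributions uniformly and sample $(v,h)$ from it, conditioned on being good. Output $(Q_v,Y_h,Y_*)$ if the sign is $+$, and $(Q_v,Y_*,Y_h)$ otherwise. By (2), the score gap is at least $\gamma/96\ge\varepsilon$.

### 3.3 The lower bound

Fix an encoder with misranking probability $\xi$, and put $\zeta=(2t+3)\xi+\rho$. Let $a_v=f(Q_v)$ and $b_h=g(Y_h)-g(Y_*)$. Under each of the $2t+3$ distributions, $\langle a_v,b_h\rangle$ is nonzero and has the designated sign with probability at least $1-\zeta$.

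**Step 1: normalize.** Perturb the vectors, keeping all nonzero signs, so that every $a_v$ is nonzero and the $b_h$ are in general position. There are $U^{2nT}\ge D$ indices $h$. Apply Forster's matrix $S$ to the $b_h$, apply $S^{-\top}$ to the $a_v$, and normalize. Signs are unchanged.

Write $A(v,h)=\langle\hat a_v,\hat b_h\rangle$ for the resulting inner products of unit vectors. Then $|A|\le1$ and $\mathbb E_{P_*}|A|\ge\mathbb E_{P_*}A^2=1/D$. Hence
$$\mathbb E_{P_{1,s_l}}A\ge-\zeta,\qquad \mathbb E_{P_{0,s_l}}A\le\zeta,\qquad |\mathbb E_{P_*}A|\ge\frac1D-2\zeta. \tag{3}$$

**Step 2: pass to low degree.** Define $p(z)=\mathbb E_{P_*}[A(v,h)\mid h(v)=z]$. Since $h(v)$ is uniform under $P_*$, the Fourier coefficients of $p$ are
$$\hat p(\chi)=\mathbb E_{P_*}\big[A(v,h)\,\chi(h(v))\big].$$

Consider the operator $(K_\chi\phi)(h)=\mathbb E_v[\chi(h(v))\phi(v)]$ between the $L^2$ spaces of the uniform probability measures. It is a tensor product over the $nT$ coordinates. A coordinate with trivial character contributes norm $1$. On a single coordinate with nontrivial character, pairwise independence gives
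$$\mathbb E_h\big[\chi(h(u))\chi(h(u'))\big]=\mathbf 1[u=u'],$$
so that coordinate contributes norm $U^{-1/2}$.

Expand $A$ over the $D$ coordinates of the unit vectors $\hat a_v,\hat b_h$. Cauchy–Schwarz then gives
$$|\hat p(\chi)|\le\|K_\chi\|=U^{-|\chi|/2}.$$
Let $p_{\le t}$ be the part of $p$ of weight at most $t$. By (1),
$$\|p-p_{\le t}\|_\infty\le\sum_{k>t}\big(nTq/\sqrt U\big)^k\le\rho. \tag{4}$$

**Step 3: use secrecy.** Let $\chi=\prod_i\chi_i(z_i)$ have weight at most $t$. Its expectation under $P_{b,s}$ is
$$\prod_{i:\ \chi_i\ne1}s\,\mathbb E_{\mu_b}\chi_i .$$
This has degree at most $t$ in $s$ and, by secrecy, does not depend on $b$. Therefore
$$G(s)=\mathbb E_{P_{0,s}}\,p_{\le t}(z)=\mathbb E_{P_{1,s}}\,p_{\le t}(z)$$
is a single polynomial of degree at most $t$.

We also have $\mathbb E_{P_{b,s}}A=\mathbb E_{P_{b,s}}p(z)$. So (3) and (4) bound $G(s_l)$ from both sides, and bound $|G(0)|$ from below:
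$$|G(s_l)|\le\zeta+\rho\quad(0\le l\le t),\qquad |G(0)|\ge\frac1D-2\zeta-\rho.$$

**Step 4: extrapolate.** Lagrange interpolation at the points $s_l$ gives
$$|G(0)|\le(\zeta+\rho)\sum_{l=0}^t\frac{(24t)^t}{l!\,(t-l)!}\le(48e)^t(\zeta+\rho).$$
Consequently,
$$\frac1D\le133^t(\zeta+\rho)=133^t\big((2t+3)\xi+2\rho\big).$$
By (1), $2\cdot133^t\rho\le\frac12U^{-t/8}\le\frac1{2D}$. Since $2(2t+3)\le10^t$, we obtain $\xi\ge1330^{-t}/D$. This proves Theorem 4. ∎

## 4. Amplifying secrecy while keeping the gap

**Lemma 5.** For integers $r\ge2$ and $s\ge1$, there are distributions $\pi_0,\pi_1$ on $[0,30rs^2]$ such that:

- their moments of order at most $s$ agree, and their mean is at most $20$;
- $\pi_1$ is supported on $[1,\infty)$, and $\pi_0(\{0\})\ge1-1/r$.

*Proof.* Put $a=15r$. Take the nodes $1$, $a$, and $2aj^2$ for $1\le j\le s$. Every polynomial $P$ of degree at most $s$ satisfies
$$P(0)=\sum_xc_xP(x),\qquad c_x=\prod_{y\ne x}\frac y{y-x},$$
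where $x,y$ range over the nodes. Clearly $c_1>0$. Since $\sum_j1/(2j^2)<5/6$,
$$|c_a|=\frac1{a-1}\prod_{j=1}^s\Big(1-\frac1{2j^2}\Big)^{-1}\le\frac{12}a.$$
Direct calculation gives
$$|c_{2aj^2}|=\frac1{2aj^2-1}\cdot\frac1{2j^2-1}\cdot\frac{2(s!)^2}{(s-j)!\,(s+j)!}\le\frac2{aj^4}.$$
Thus $\sum_{x\ne1}|c_x|\le15/a=1/r$ and $\sum_{x\ne1}x|c_x|\le20$.

Taking $P=1$ shows that $Z:=\sum_{c_x>0}c_x=1+\sum_{c_x<0}|c_x|\ge1$. Set
$$\pi_1=\frac1Z\sum_{c_x>0}c_x\delta_x,\qquad \pi_0=\frac1Z\Big(\delta_0+\sum_{c_x<0}|c_x|\delta_x\Big).$$
The interpolation identity says that the moments agree. The two sums above bound the mass of $\pi_0$ away from zero and its mean. ∎

**Lemma 6.** Suppose there is an $(n,q,t,w,\beta)$-scheme. Let $r\ge2$ and $k,s\ge1$ be integers, and let $\eta\in(0,1)$. Put
$$M=nkr,\qquad H=30rs^2,\qquad n'=\lceil120M\ln(M/\eta)\rceil,\qquad q'=M+1.$$
Assume
$$nq^2\,2^kr^{-\eta k}\le\eta,\qquad 4(Hn'q')^{st}\,2^{-4nk/s^2}\le\eta. \tag{5}$$
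Then there is an $(n',q',st,wk,\beta-9\eta)$-scheme.

*Proof.* Choose a code $E:\Sigma\to[r]^k$ in which distinct codewords agree in at most $\eta k$ positions. A random code works, because its failure probability is at most $q^22^kr^{-\eta k}<1$.

Call the $M$ elements of $[n]\times[k]\times[r]$ *items*, and put
$$I(j,a)=\{(j,i,E(a)_i):i\in[k]\}.$$
The new alphabet consists of the items and a blank $\bot$. Let $L=120M$, so that $L/H=4nk/s^2$.

**Encoding.** Given $z\in\Sigma^n$, call the items of $\bigcup_jI(j,z_j)$ *true* and all others *false*. Independently give each item $e$ a weight $\lambda_e$, drawn from $\pi_1$ if $e$ is true and from $\pi_0$ if it is false.

If $\sum_e\lambda_e>L$, an event we call *overflow*, output the all-blank string. Otherwise output $n'$ independent symbols. Each equals $e$ with probability $\lambda_e/L$ and is blank with the remaining probability.

Let $\mu_b'$ be the law of the output $z'$ when $z\sim\mu_b$. For every $z$, the Chernoff bound and (5) show that overflow has probability at most $2^{-L/H}\le\eta$.

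**Terms and gap.** An old term $(J,a)$ specifies the $wk$ items of $\bigcup_{j\in J}I(j,a_j)$. Take as new terms all ways of placing these items in $wk$ distinct positions of $[n']$. The new score $F'(z')$ is then the largest fraction of an old term's items that occur in $z'$.

Fix $z$ and consider three bad events:

- Overflow occurs. This has probability at most $\eta$.
- There is no overflow, but some true item is absent from $z'$. This has probability at most $M(1-1/L)^{n'}\le\eta$.
- Some $I(j,a)$ contains more than $\eta k$ false items of nonzero weight. This has probability at most $nq2^kr^{-\eta k}\le\eta$.

Suppose none occurs. If $z_j=a$, all items of $I(j,a)$ occur in $z'$. Otherwise at most $2\eta k$ of them do: at most $\eta k$ true ones and $\eta k$ false ones. Hence $F(z)\le F'(z')\le F(z)+2\eta$. It follows that
$$\mathbb E_{\mu_1'}F'-\mathbb E_{\mu_0'}F'\ge\beta-8\eta.$$

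**Approximate secrecy.** In a monomial in $\lambda$ of degree at most $st$, at most $t$ items have exponent greater than $s$. By Lemma 5, its expectation given $z$ depends only on whether those items are true. It therefore depends on at most $t$ coordinates of $z$. So every polynomial in $\lambda$ of degree at most $st$ has the same expectation for $b=0$ and $b=1$.

Identify the new alphabet with $\mathbb Z_{q'}$, and let $\chi$ be a character of weight at most $st$. In the absence of overflow, $\mathbb E[\chi(z')\mid\lambda]$ equals
$$P_\chi(\lambda)=\prod_{i:\ \chi_i\ne1}\Big(\chi_i(\bot)+\sum_e\frac{\lambda_e}L\big(\chi_i(e)-\chi_i(\bot)\big)\Big).$$
This polynomial has degree at most $st$. Even on overflow, its modulus is at most $(1+2MH/L)^{st}\le H^{st}$. Therefore
$$|\mathbb E_{\mu_1'}\chi-\mathbb E_{\mu_0'}\chi|\le4H^{st}2^{-L/H}.$$

**Exact secrecy.** Let $\psi$ be the Fourier part of weight at most $st$ of the signed measure $\mu_1'-\mu_0'$. It is real and has total mass zero. Summing the last bound over at most $(n'q')^{st}$ characters and using (5) gives $\|\psi\|_1\le\eta$.

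Write $\psi=\psi^+-\psi^-$, where the two nonnegative parts have a common mass $\kappa\le\eta/2$. Define
$$\mu_1''=\frac{\mu_1'+\psi^-}{1+\kappa},\qquad \mu_0''=\frac{\mu_0'+\psi^+}{1+\kappa}.$$
These are probability distributions, and their difference has no Fourier part of weight at most $st$. The gap decreases by at most $2\kappa\le\eta$. ∎

**Lemma 7.** Let $N\ge2^{10}$, $r\ge2$ and $k,\ell\ge1$ be integers, and put $\eta=1/(72\ell)$. Assume
$$(2r^{-\eta})^k\le N^{-7},\qquad (400kr\log N)^\ell\le N.$$
Then there is an $(n,q,t,2k^\ell,3/8)$-scheme with
$$q\le n,\qquad N\le n\le N(400kr\log N)^\ell,\qquad t\ge\frac{N^{1-(2/3)^\ell}}{24\log N}.$$

*Proof.* Start with $\mu_b$ uniform on $\{z\in\{0,1\}^N:z_1\oplus z_2=b\}$. Use the two terms $(z_1,z_2)=(0,1)$ and $(z_1,z_2)=(1,0)$. This is an $(N,2,1,2,1/2)$-scheme.

Put $N_*=N/(3\log N)$. Apply Lemma 6 a total of $\ell$ times, each time with $s=\lfloor(N_*/t)^{1/3}\rfloor$ for the current $t$. Then $ts^3\le N_*$, so $t\le N_*$ and $s\ge1$ throughout.

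We check the hypotheses. Since $\ell\le\log N$, we have $\eta\ge1/N$. Inductively, $M\le N^2$, and each round increases the length by a factor of at most $400kr\log N$. Thus all lengths lie in $[N,N^2]$, and each alphabet size is at most the corresponding length.

The first condition in (5) follows from $nq^2N^{-7}\le1/N$. For the second, $H\le N^3$ and $4nk/s^2\ge12st\log N$. So its left side is at most $4N^{7st-12st}\le1/N$.

The total loss of gap is $9\eta\ell=1/8$. Finally, each round satisfies $N_*/(st)\le2(N_*/t)^{2/3}$. By induction, after $\ell$ rounds we have $N_*/t\le8N_*^{(2/3)^\ell}$, which gives the bound on $t$. ∎

## 5. Reaching linear secrecy

The next step makes the secrecy a constant fraction of the length, at the price of a larger alphabet. In Theorem 4, the alphabet size affects only the threshold on $m$.

**Lemma 8.** Suppose there is an $(n,q,t,w,3/8)$-scheme. Put $k=16\lceil\log n\rceil$ and $\alpha=2^{-32}$. For every integer $K$ with $wk/\alpha\le K\le t$, there is a $(K,q',\lfloor\alpha K\rfloor,wk,1/4)$-scheme with
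$$\log q'=O\big((n/K)\log n\cdot\log(nq)\big).$$

*Proof.* Embed $\Sigma$ in a field of size between $\max(q,k+1)$ and twice that number. Fix $k$ distinct nonzero field elements. A *sharing* of $a$ is the list of values at these points of a polynomial of degree at most $k/16$ with constant term $a$.

In a uniformly random sharing, the joint law of any $k/16$ shares does not depend on $a$. Sharings of different symbols differ in at least $15k/16$ places.

Assign the $nk$ share positions $(j,i)\in[n]\times[k]$ independently and uniformly to $K$ blocks. Each of the following properties fails with probability at most $1/4$. We use $2^k\ge4n$ and $K\le t<n$.

**(a)** *For every set $J$ of $w$ coordinates, its $wk$ shares occupy at least $15wk/16$ blocks.*

Expose the shares in order. Each lands in an already used block with conditional probability at most $wk/K\le\alpha$. The failure probability is at most $n^w2^{wk}\alpha^{wk/16}=(n2^{-k})^w\le1/4$.

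**(b)** *For every set $B$ of at most $\alpha K$ blocks, at most $t$ coordinates have more than $k/16$ shares in $B$.*

For fixed $B$, each coordinate does so independently, with probability at most $2^k\alpha^{k/16}=2^{-k}$. The failure probability is at most $2^K(n2^{-k})^{t+1}\le1/4$.

**(c)** *Every block holds at most $6nk/K$ shares.*

By the Chernoff bound, the failure probability is at most $K2^{-6nk/K}\le n2^{-6k}\le1/4$.

Fix an assignment with all three properties. To encode $z\sim\mu_b$, share each $z_j$ independently. Let $z'$ list the contents of the $K$ blocks, padded to equal length. Property (c) gives the bound on $q'$.

By (b), the conditional law of any $\lfloor\alpha K\rfloor$ blocks given $z$ depends on at most $t$ coordinates of $z$. This proves secrecy.

For each old term $(J,a)$, fix a set $J'$ of exactly $wk$ blocks containing all shares of $J$. Take as new terms all assignments of contents to $J'$ in which, for every $j\in J$, the share positions of $j$ hold a sharing of $a_j$.

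Suppose $z$ violates a fraction $\varphi$ of the literals of $(J,a)$. Replacing the shares of the violated coordinates changes at most $\varphi wk$ blocks of $z'$ and fully satisfies a new term.

Conversely, every new term derived from $(J,a)$ disagrees with $z'$ on at least $\frac{15}{16}\varphi wk$ shares of $J$. By (a), these shares occupy at least
$$\tfrac{15}{16}\varphi wk-\tfrac1{16}wk\ge\big(\varphi-\tfrac18\big)wk$$
blocks. Hence $F(z)\le F'(z')\le F(z)+1/8$, and the new gap is at least $1/4$. ∎

## 6. Proofs of the main theorems

Put $R=\lfloor(400\varepsilon)^{-2}\rfloor$. We may assume that $R$ is large.

**Proof of Theorem 1.** For large $N$, apply Lemma 7 with
$$\ell=\lceil2\log\log N\rceil,\qquad r=4^{72\ell}=(\log N)^{O(1)},\qquad k=\lceil7\log N\rceil.$$
Its hypotheses hold, because $2r^{-\eta}=1/2$ and $(400kr\log N)^\ell=2^{O((\log\log N)^2)}$. Also $(2/3)^\ell\le1/\log N$. For an absolute constant $C_1$, we obtain a scheme of gap $3/8$ with
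$$t\ge\frac N{48\log N},\qquad q\le n\le N^2,\qquad \max(w,\,n/N)\le2^{C_1(\log\log N)^2}.$$

Let $\Lambda=(\log\log R)^2$, and choose $N=R\cdot2^{\lceil(2C_1+1)\Lambda\rceil}$. For large $R$ we have $N\le R^2$ and $(\log\log N)^2\le2\Lambda$. Put $w'=16w\lceil\log n\rceil$ and $K=Rw'$. Since $2^\Lambda$ grows faster than $\log^2R$,
$$2^{32}w'\le K\le R\,2^{2C_1\Lambda}\cdot O(\log R)\le t.$$

Lemma 8 now gives a $(K,q',t',w',1/4)$-scheme with
$$K/w'=R,\qquad t'/w'\ge2^{-33}R,\qquad w'\log(2Kq')\le2^{O(\Lambda)}.$$
The last bound uses $n/K\le2^{O(\Lambda)}$.

For large enough $C$, the assumption on $m$ implies $m\ge(2Kq')^{C_0w'}$. Theorem 4 therefore applies, with exponent $t'/(48w')=\Omega(1/\varepsilon^2)$. The scheme depends only on $\varepsilon$, so we can take $\kappa_\varepsilon=1330^{-t'}$. ∎

**Proof of Theorem 2.** Put $\delta'=\delta/5$, and fix $\ell$ with $(2/3)^\ell\le\delta'/2$. Apply Lemma 7 with
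$$N=\lfloor R^{1/(1+\delta')}\rfloor,\qquad r=\lceil N^{\delta'/(2\ell)}\rceil,\qquad k=\lceil16\ell/(\delta'\eta)\rceil.$$
Here $k$ and $\ell$ depend only on $\delta$, and $r^{-\eta k}\le N^{-8}$. So the hypotheses hold for large $N$. The resulting scheme has
$$w=O_\delta(1),\qquad q\le n,\qquad 5w\le n\le N^{1+\delta'}\le R,\qquad t\ge N^{1-\delta'}.$$
Theorem 4 applies once $m\ge\varepsilon^{-A_\delta}$. Its exponent is $t/(48w)=\Omega_\delta(\varepsilon^{-2+4\delta'})$, which exceeds $\varepsilon^{-2+\delta}$ for small $\varepsilon$. ∎

## 7. Upper bounds and consequences

Part (a) below is the MUVERA bound [1], with a short proof for completeness. Part (b) removes a factor $\log(1/\varepsilon)$ from the exponent in [2].

**Proposition 9.** Consider $\mathcal N\ge2$ clouds of size at most $m$, where $m\ge2$, and let $\varepsilon\in(0,1)$.

(a) Dimension $m^{O(1/\varepsilon^2)}\log\mathcal N$ suffices to approximate all Chamfer scores within $\varepsilon/3$, and hence to rank all $\varepsilon$-triples correctly.

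(b) If all queries are single vectors, dimension $m^{O(1/\varepsilon)}\log\mathcal N$ suffices to rank all $\varepsilon$-triples correctly.

*Proof.* By the Johnson–Lindenstrauss lemma, $2\mathcal N$ Hilbert-space vectors of norm at most $B$ can be mapped to dimension $O(B^4\tau^{-2}\log\mathcal N)$ while changing inner products by at most $\tau$.

(a) Let $Z$ be a standard Gaussian vector and $\lambda=6\sqrt{2\ln m}/\varepsilon$. In $L^2$ of the Gaussian measure, define
$$\phi_x=e^{\lambda\langle x,Z\rangle-\lambda^2/2},\qquad \psi_Y=\lambda^{-1}\max_{y\in Y}\langle Z,y\rangle.$$
Shifting the Gaussian gives $\mathbb E[\phi_x\psi_Y]=\mathbb E\max_{y\in Y}\langle x+Z/\lambda,y\rangle$. This is within $\sqrt{2\ln m}/\lambda=\varepsilon/6$ of $\max_y\langle x,y\rangle$. Moreover, $\|\phi_x\|^2=m^{72/\varepsilon^2}$ and $\|\psi_Y\|^2\le m$. Average $\phi_x$ over $x\in Q$ and project with $\tau=\varepsilon/6$.

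(b) Let $\lambda=\ln(2m)/\varepsilon$, and let $\Phi$ be a feature map for the positive definite kernel $e^{\lambda\langle x,y\rangle}$. Encode $x$ by $\Phi(x)$ and $Y$ by $\sum_{y\in Y}\Phi(y)$. All norms are at most $me^{\lambda/2}$. On an $\varepsilon$-triple, the score of $Y^+$ exceeds that of $Y^-$ by at least $e^{-\lambda}(e^{\lambda\varepsilon}-m)\ge e^{-\lambda}$. Project with $\tau=e^{-\lambda}/3$. ∎

**Proof of Corollary 3.**

1. Use the documents of Theorem 1, and take the individual vectors of its queries as singleton queries. Given an approximation within $\varepsilon/3$, average the query encodings over each $Q$. The resulting encoder misranks no $\varepsilon$-triple, so its dimension exceeds $m^{c/\varepsilon^2}$.

2. Replace each document by $B$ distinct small perturbations, each changing every score by at most $\varepsilon/4$. Suppose an encoder avoids the stated failure. Then, for every original triple and every copy of $Y^+$, fewer than $k$ copies of $Y^-$ have at least as high an encoded score.

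   Encode each original document by an independently and uniformly chosen copy. Each triple is misranked with probability less than $k/B$. If $B$ exceeds $k$ times the number of triples, some choice misranks none, contradicting Theorem 1.

3. Put $E=\varepsilon^{-2}\log m$ and $E'=\varepsilon'^{-2}\log m'$. Proposition 9(a), applied to the new clouds, ranks all the triples correctly in dimension $2^{O(E')}\cdot O(E^2)$. By Theorem 1 this exceeds $2^{cE}$. For small enough $\varepsilon_0$, it follows that $E'=\Omega(E)$. ∎

## 8. Scope

The results are asymptotic, and the constants are not optimized. Our ranking requirement concerns pairs of documents separated by $\varepsilon$. Unlike the instance of [4], ours is not a total Boolean relevance matrix.

Two questions remain open. The first is whether the exact exponent $\Omega(1/\varepsilon^2)$ already holds for $m=\operatorname{poly}(1/\varepsilon)$, where Theorem 2 gives $\varepsilon^{-2+\delta}$. The second is whether Proposition 9(b) is tight.
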